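\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\pf}{\noindent{\it Proof.}\quad}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}{\Large\bf
Bergman spaces for the type $A$ $q$-Dunkl operators\\[2mm] and integral kernel}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

\begin{quote}
For all $0<q,t<1$ we show that the $q$-Dunkl kernel of Baker and Forrester,
twisted by the longest element of the Hecke algebra, is the reproducing kernel
of a space of holomorphic functions on the polydisc. The norm is an integral
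against a positive matrix weight carried by the tori $|z_i|^2=q^{\ka_i}$. The
construction gives a one-parameter family of probability measures on the
polydisc for which the Macdonald polynomials are orthogonal, with reproducing
kernels ${}_0{\cal F}_0$ and ${}_1{\cal F}_0$. Letting $q\to1$ extends the weighted
Bergman spaces of symmetric functions on the classical tube domains to every
Jack parameter.
\end{quote}

\section{Introduction}

Our aim is to give an analytic theory of the $q$-Dunkl operators $D_i$ and the
kernel ${\cal K}_A(x;y;q,t)$ of Baker and Forrester \cite{BF}. There the kernel is a
formal series in non-symmetric Macdonald polynomials $E_\eta$, satisfying
$D_i^{(x)}{\cal K}_A=y_i{\cal K}_A$. We construct a positive weight against which it
can be integrated, and for which it has the reproducing property.

We first recall what is known in related settings. In Bargmann's space of
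Gaussian square integrable entire functions, $\partial/\partial x_i$ is adjoint to
$x_i$ and the reproducing kernel is the exponential. Ben Sa\"{\i}d and \O rsted
\cite{BO} built the corresponding abstract Hilbert space for Dunkl operators and
asked for a measure representing its norm. Two measures are already needed in
rank one \cite{So}, so a matrix weight is to be expected.

For symmetric functions and Jack parameter $\alpha=2,1,\frac12$ one can use spaces
of complex symmetric, general or self-dual matrices. The results of Faraut and
Kor\'anyi \cite{FK} then show that ${}_1F_0(\nu;x,\bar y)$ is a weighted Bergman
kernel for $\nu>1+2(n-1)/\alpha$. See \cite{AZ} for the remaining values of $\nu$,
and \cite{XCR} for the eigenvalue densities in the Gaussian case. An explicit
ensemble on the disc for all $\alpha$ was found in \cite{KK}.

For $q\neq1$ and $n=1$ the kernel is $1/(xy;q)_\infty$, and the measure is known
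\cite{AC,LM}. It is uniform on each circle $|z|^2=q^m$, with mass
$q^m(q^{m+1};q)_\infty$. Determinantal ensembles built on a measure of this kind
are studied in \cite{JS}. For generic $q,t$ and $n>1$ there is no matrix space to
start from, and we know of no earlier result.

Throughout, $0<q,t<1$ and $n\geq2$. Let $T_i$ be the Hecke operators of \cite{BF},
recalled in Section 2, and put
\[
\si_i=t^{1/2}T_i^{-1},\qquad J=t^{-n(n-1)/2}\,T_{w_0},
\]
where $w_0$ is the longest element of $S_n$. To a polynomial $f$ we attach the
column vector $\hat f(z)=((\si_wf)(z))_{w\in S_n}$. Set
\[
\Delta_+(z)=\prod_{i<j}\frac{(z_i/z_j;q)_\infty}{(tz_i/z_j;q)_\infty}.
\]
For a partition $\ka=(\ka_1\geq\dots\geq\ka_n\geq0)$, let $\TT_\ka$ be the torus
$|z_i|^2=q^{\ka_i}$ with normalized Haar measure $dz$. The open unit disc is $\DD$.

\begin{thm}\label{main}
There are positive definite matrices $W_\ka(z)$, real analytic on $\TT_\ka$, such that
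\[
\langle f,g\rangle=\sum_\ka\int_{\TT_\ka}\hat g(z)^*\,W_\ka(z)\,\hat f(z)\,
|\Delta_+(z)|^2\,dz
\]
is an inner product on polynomials with the following properties.
\begin{itemize}
\item[(a)] The $T_i$ are self-adjoint and the $E_\eta$ are orthogonal.
\item[(b)] The adjoint of $x_i$ is $JD_{n+1-i}J^{-1}$.
\item[(c)] The series ${\cal K}_A$, summed by degree, converges locally uniformly on
$\DD^n\times\DD^n$. The completion of the polynomials is a space of holomorphic
functions on $\DD^n$, in which
\[
f(v)=\big\langle f,\;J\,{\cal K}_A(\,\cdot\,;\bar v_n,\dots,\bar v_1;q,t)\big\rangle,
\qquad v\in\DD^n .
\]
\end{itemize}
\end{thm}

Each $W_\ka$ is obtained by solving finitely many explicit linear equations; see
Lemma \ref{spect} and Corollary \ref{rec}.

The theorem is one member of a one-parameter family, which we state here for the
symmetric Macdonald polynomials $P_\la$. Put $b(\la)=\sum(i-1)\la_i$ and
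\[
d'_\la=\prod_{(i,j)\in\la}(1-q^{\la_i-j+1}t^{\la'_j-i}),\qquad
(c)_\la=\prod_{(i,j)\in\la}(1-cq^{j-1}t^{1-i}),
\]
and define
\[
{}_1{\cal F}_0(c;x;y)=\sum_\la\frac{P_\la(x)P_\la(y)}{N_\la(c)},\qquad
N_\la(c)=\frac{d'_\la\,P_\la(1,t,\dots,t^{n-1})}{t^{b(\la)}\,(c)_\la}.
\]
At $c=0$ this is the symmetric kernel ${}_0{\cal F}_0(x;y;q,t)$ of \cite{BF}.

\begin{thm}\label{sym}
For every real $c\leq qt^{2n-2}$ there is a unique symmetric probability measure
$\mu_c$ on $\overline\DD^n$ such that
\[
\int P_\la(z)\overline{P_{\la'}(z)}\,d\mu_c(z)=\delta_{\la\la'}N_\la(c)
\]
for all pairs of partitions $\la,\la'$ with at most $n$ parts. It is carried by the
tori $\TT_\ka$ and their permutations. The closure of the symmetric polynomials in
$L^2(\mu_c)$ has reproducing kernel ${}_1{\cal F}_0(c;x;\bar y)$.
\end{thm}

With $t=q^{1/\alpha}$ and $c=q^\nu$, the condition on $c$ reads
$\nu\geq1+2(n-1)/\alpha$. This is the closure of the classical range above, now for
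every $\alpha>0$.

Inner products for which the $T_i$ are self-adjoint and the $E_\eta$ orthogonal
are known \cite{Ch,Du}. What is new here is their representation by a positive
weight. In Section 3 we write the inner product as a form on the unit torus
composed with a difference operator, and find a recursion for the coefficients of
that operator. In Section 4 the term with shift $q^\ka$ is moved to $\TT_\ka$. There
the recursion becomes a chain of Stein equations $M-X^*MX=Q$, which preserve
positivity. Section 5 treats the kernels and the limit $q\to1$.

\section{Preliminaries}

Let $s_i$ interchange $x_i$ and $x_{i+1}$, and let $\tau_i$ replace $x_i$ by $qx_i$. Put
\[
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad
\omega=s_{n-1}\cdots s_1\tau_1=\tau_ns_{n-1}\cdots s_1,
\]
\[
Y_i=t^{i-1}T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1},\qquad
\pi=x_n\si_{n-1}\cdots\si_1 .
\]
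Our $Y_i$ is $t^{n-1}$ times the $Y_i$ of \cite{BF}, and $\pi$ is $t^{(n-1)/2}$ times the
raising operator $\Phi_q$ there. The $\si_i$ satisfy the braid relations and
$(\si_i-t^{-1/2})(\si_i+t^{1/2})=0$. They generate the Hecke algebra $H$, which has
basis $\{\si_w\}$.

We use the following facts from \cite[Sections 2--4]{BF}. The $Y_i$ commute, and
$\si_i$ commutes with $x_j$ and $Y_j$ for $j\neq i,i+1$. Moreover
\begin{gather}
\si_ix_{i+1}\si_i=x_i,\qquad \si_iY_i\si_i=Y_{i+1},\label{sxy}\\
\pi^{-1}Y_j\pi=Y_{j+1}\quad(j<n),\qquad \pi^{-1}Y_n\pi=qY_1 .\label{piY}
\end{gather}
The $E_\eta$, $\eta\in\mathbb N^n$, are a homogeneous basis of the polynomials, and
\[
Y_iE_\eta=q^{\eta_i}t^{n-1-l_i}E_\eta,\qquad
l_i=\#\{k<i:\eta_k\geq\eta_i\}+\#\{k>i:\eta_k>\eta_i\}.
\]
These eigenvalues lie in $(0,1]$ and together determine $\eta$. The polynomial
$\pi E_\eta$ is a non-zero multiple of $E_{(\eta_2,\dots,\eta_n,\eta_1+1)}$. The $q$-Dunkl
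operators are
\begin{equation}\label{D}
D_n=x_n^{-1}(1-Y_n),\qquad D_i=\si_i^{-1}D_{i+1}\si_i^{-1},
\end{equation}
and $D_1$ commutes with $\si_2,\dots,\si_{n-1}$. Let $K_m(x;y)$ be the part of
${\cal K}_A$ of degree $m$ in $x$. By \cite[Theorem 5.2]{BF},
\begin{equation}\label{DK}
K_0=1,\qquad D_i^{(x)}K_m=y_iK_{m-1}.
\end{equation}

We also need some standard identities in the affine Hecke algebra. A polynomial
in the $x_j$, or in the $Y_j$, commutes with $\si_i$ if it is symmetric in the $i$th and
$(i+1)$st variables. Further, $\si_j\pi=\pi\si_{j+1}$ for $j\leq n-2$, and
\[
\pi^n=x_1\cdots x_n,\qquad Y_1\cdots Y_n=t^{n(n-1)/2}\tau_1\cdots\tau_n .
\]
For $0\leq r\leq n-1$ put
\[
U_r=\si_1^{-1}\cdots\si_r^{-1},\qquad U_r'=\si_r^{-1}\cdots\si_1^{-1},\qquad
L_{r+1}=U_r'U_r,
\]
\[
X_r=\pi U_r=x_n\si_{n-1}\cdots\si_{r+1}.
\]
Thus $X_r$ is the operator $\pi$ in the last $n-r$ variables, and
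$X_r^{n-r}=x_{r+1}\cdots x_n$. The $L_j$ are the Jucys--Murphy elements. They commute,
and
\[
Z_a=\prod_{j=1}^n(L_j-a)
\]
is central in $H$. On the irreducible representation of shape $\la$ it acts by
$\prod_{(i,j)\in\la}(t^{j-i}-a)$ \cite{Mat}.

Let ${\cal A}$ be the algebra generated by $H$ and the $x_j^{\pm1}$. For $A\in{\cal A}$,
define a matrix of Laurent polynomials with rows and columns indexed by $S_n$ by
$\si_wA=\sum_v\rho_x(A)_{wv}\si_v$. Then $\rho_z$ is a representation (the principal
series), and $\widehat{Af}(z)=\rho_z(A)\hat f(z)$. We write
$1/z=(1/z_1,\dots,1/z_n)$.

\begin{lemma}\label{ps}
(a) $\rho_z(\si_i)$ is real, symmetric and independent of $z$.\\
(b) $\rho_z(\pi^{-1})=\rho_{1/z}(\pi)^T$.\\
(c) The spectral radius of $\rho_z(X_r)$ is at most $\max_j|z_j|$.\\
(d) $\hat f(s_iz)=R_i(z_i/z_{i+1})\hat f(z)$, for a rational matrix $R_i(u)$ with
$R_i(1/u)^TR_i(u)=1$.
\end{lemma}

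\pf (a) The quadratic relation shows that left and right multiplication by $\si_i$
have real symmetric matrices in the basis $\si_w$.

(b) Write $w=s_j\cdots s_{n-1}v$ with $1\leq j\leq n$ and $v\in S_{n-1}$. Let $v'$ be $v$
with all indices raised by one. By (\ref{sxy}),
\[
\si_w\pi=\si_j\cdots\si_{n-1}\pi\,\si_{v'}=x_j\,\si_{j-1}\cdots\si_1\si_{v'}=x_j\si_{w'},
\]
and $w\mapsto w'$ is a bijection of $S_n$. So $\rho_z(\pi)$ has one non-zero entry in
each row and column, and that entry is one of the $z_j$.

(c) A symmetric polynomial $p$ has $\rho_z(p)=p(z)I$. Hence
$\prod_i(\rho_z(x_j)-z_i)=0$. The $\rho_z(x_j)$ commute, so the claim follows from the
formula for $X_r^{n-r}$.

(d) We have $s_i=1+\frac{1-u}{1-tu}(T_i-t)$ with $u=x_i/x_{i+1}$. Let $R_i(u)$ be the
matrix of left multiplication by this element, treating $u$ as a scalar. It is
symmetric. Its eigenspaces do not depend on $u$, and its eigenvalues are $1$ and
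$(u-t)/(1-tu)$. \eop

On the unit torus $\TT^n$, define an inner product of Laurent polynomials by
\[
(f,g)=\int_{\TT^n}\hat g(x)^*\hat f(x)\,\Delta(x)\,dx,\qquad
\Delta(x)=\Delta_+(x)\Delta_+(1/x).
\]
By Lemma \ref{ps}, the $\si_i$ are self-adjoint and $\pi$ is unitary for this form.

\section{A difference operator and its coefficients}

For real $a<1$ let
\[
G^a=\prod_{i=1}^n\frac{(aqY_i;q)_\infty}{(qY_i;q)_\infty}.
\]
This is a power series in the $Y_i$ that commutes with $H$. It converges on each
space of polynomials of bounded degree. We study the forms
\begin{equation}\label{form}
\langle f,g\rangle_a=(G^af,g)/(G^a1,1).
\end{equation}

Let ${\cal O}$ be the algebra of finite sums of operators $p(x)\tau^\ka v$, where $p$ is
rational, $\ka\in\mathbb N^n$ and $v\in S_n$. It contains ${\cal A}$ and the $Y_i$. The
$\si_w$ and the permutations span the same space over the rational functions. So
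each $F\in{\cal O}$ has unique rational matrix coefficients $F_\ka$ with
\begin{equation}\label{symb}
\widehat{Ff}(x)=\sum_\ka F_\ka(x)\,\hat f(q^\ka x).
\end{equation}
For $A,A'\in{\cal A}$ we have
\begin{equation}\label{AFA}
(A'FA)_\ka(x)=\rho_x(A')\,F_\ka(x)\,\rho_{q^\ka x}(A).
\end{equation}
If $F$ is homogeneous of degree $m$ in the $Y_i$, only $|\ka|=m$ occurs in
(\ref{symb}), and $F_\ka$ is homogeneous of degree zero in $x$. Thus $F_\ka$ is defined
for power series in the $Y_i$ as well. For a partition $\ka$, define the rational
matrix
\[
S^a_\ka(x)=\frac{\Delta_+(x)}{\Delta_+(q^\ka x)}\;G^a_\ka(x).
\]
Clearly $S^a_0=I$. Two reductions determine all the others. The first removes a
variable, and a prime in it denotes the corresponding object in $n-1$ variables.

\begin{lemma}\label{spect}
If $\ka_n=0$, then $S_\ka^a(x)$ is a direct sum of $n$ copies of
$(S^a_{(\ka_1,\dots,\ka_{n-1})})'(x_1,\dots,x_{n-1})$.
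\end{lemma}

\pf Let ${\cal I}\subset{\cal O}$ be the span of the terms with $\ka_n\geq1$. It is a right
ideal. It is also stable under left multiplication by the subalgebra ${\cal O}_1$
spanned by the terms with $v\in S_{n-1}$.

Since $\omega\in{\cal I}$, we have $Y_n\in{\cal I}$. Since $s_{n-1}\omega=\omega'$, modulo
${\cal I}$ we have
\[
T_{n-1}\omega\equiv\frac{1-tx_{n-1}/x_n}{1-x_{n-1}/x_n}\,\omega'=\chi^{-1}\omega'\chi,
\qquad \chi=\prod_{i<n}\frac{(x_i/x_n;q)_\infty}{(tx_i/x_n;q)_\infty}.
\]
The function $\chi$ commutes with $T_1,\dots,T_{n-2}$. So
$Y_i\equiv\chi^{-1}Y_i'\chi\in{\cal O}_1$ for $i<n$. These congruences can be multiplied,
by the two stability properties of ${\cal I}$. Therefore
$G^a\equiv\chi^{-1}(G^a)'\chi$ in each degree.

Write $G^a=\sum c_{\ka,w}(x)\tau^\ka\si_w$ and $C_\ka=\sum_wc_{\ka,w}\si_w$. As $G^a$
commutes with $H$, the matrix $G^a_\ka$ is that of left multiplication by $C_\ka$ on $H$,
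with the $c_{\ka,w}$ treated as scalars. For $\ka_n=0$ we have just shown that
\[
C_\ka=\frac{\chi(q^\ka x)}{\chi(x)}\,C'_{(\ka_1,\dots,\ka_{n-1})}.
\]
Now order the basis of $H$ by the $n$ cosets $S_{n-1}v$, and use
$\Delta_+=\chi\Delta_+'$. \eop

The second reduction removes the first column of $\ka$. It rests on an identity
for the series
\[
F^{(r)}=G^a\prod_{i=1}^r\frac{Y_i}{1-aqY_i},\qquad 0\leq r\leq n .
\]
These run from $F^{(0)}=G^a$ to $F^{(n)}=Y_1\cdots Y_n\,G^{aq}$.

\begin{prop}\label{stein}
For $0\leq r\leq n-1$,
\[
F^{(r)}-U_r'\pi^{-1}\,F^{(r)}\,\pi U_r=q\,(L_{r+1}-a)\,F^{(r+1)} .
\]
\end{prop}

\pf By (\ref{piY}),
\begin{equation}\label{piG}
\pi^{-1}G^a\pi=\frac{1-qY_1}{1-aqY_1}\,G^a .
\end{equation}
Conjugation by $\pi$ also replaces $Y_1,\dots,Y_r$ by $Y_2,\dots,Y_{r+1}$. Hence
\[
\pi^{-1}F^{(r)}\pi=(Y_1^{-1}-q)F^{(r+1)} .
\]
The series $F^{(r+1)}$ is symmetric in $Y_1,\dots,Y_{r+1}$, so it commutes with $U_r$.
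Also $U_r'Y_1^{-1}U_r=Y_{r+1}^{-1}$ by (\ref{sxy}). Therefore
\[
U_r'\pi^{-1}F^{(r)}\pi U_r=(Y_{r+1}^{-1}-qL_{r+1})F^{(r+1)} .
\]
Subtract this from $F^{(r)}=(Y_{r+1}^{-1}-aq)F^{(r+1)}$. \eop

Fix a partition $\ka$ with $\ka_n\geq1$, and write
\[
z=q^\ka x,\qquad \tilde z=1/x .
\]
Let $\Sigma_r$ be the inverse of the linear map
$M\mapsto M-\rho_{\tilde z}(X_r)^TM\rho_z(X_r)$ on matrices. Suppose that
\begin{equation}\label{small}
\max_i|z_i|\cdot\max_j|\tilde z_j|<1 .
\end{equation}
By Lemma \ref{ps}(c) the inverse then exists, and
\begin{equation}\label{Sigma}
\Sigma_r[M]=\sum_{m\geq0}\rho_{\tilde z}(X_r^m)^T\,M\,\rho_z(X_r^m).
\end{equation}
Condition (\ref{small}) holds on $\TT^n$. So $\Sigma_r$ depends rationally on $x$, and it
is regular wherever (\ref{small}) holds.

\begin{cor}\label{rec}
If $\ka_n\geq1$, then
\[
S^a_\ka=q^nt^{n(n-1)/2}\;\Sigma_0\Sigma_1\cdots\Sigma_{n-1}
\big[\rho(Z_a)\,S^{aq}_{\ka-(1^n)}\big].
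\]
\end{cor}

\pf By Lemma \ref{ps}(a),(b) we have
$\rho_x(U_r'\pi^{-1})=\rho_{\tilde z}(X_r)^T$. So Proposition \ref{stein} and
(\ref{AFA}) give
\[
F^{(r)}_\ka=q\,\Sigma_r\big[(\rho(L_{r+1})-a)F_\ka^{(r+1)}\big].
\]
The element $L_{r+1}$ involves only $\si_1,\dots,\si_r$, so it commutes with $X_k$ for
$k>r$. Its matrix is symmetric. Hence left multiplication by $\rho(L_{r+1})-a$
commutes with $\Sigma_k$ for $k>r$, and these factors can be collected into $\rho(Z_a)$.

By homogeneity, $F^{(n)}_\ka=t^{n(n-1)/2}G^{aq}_{\ka-(1^n)}$. Finally,
$\Delta_+(q^\ka x)$ is unchanged when $(1^n)$ is subtracted from $\ka$. \eop

\section{Positive weights}

Define the Wallach set
\[
{\cal W}=(-\infty,t^{n-1}]\cup\{t,t^2,\dots,t^{n-2}\}.
\]
If $a\in{\cal W}$, then $\rho(Z_a)$ is positive semidefinite, in $n$ or fewer variables.
Indeed, for $a\leq t^{n-1}$ every factor $t^{j-i}-a$ is non-negative. For $a=t^m$, a
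diagram with a box of content $j-i>m$ also has a box of content $m$, so the product
vanishes. If $a<t^{n-1}$, then $\rho(Z_a)$ is positive definite.

Call $a$ {\it admissible} if $aq^m\in{\cal W}$ for all $m\geq0$. Every $a\leq t^{n-1}$ is
admissible. All of ${\cal W}$ is admissible if $q\leq t^{n-2}$, or if $q$ is a positive
integer power of $t$.

For $0\leq\theta\leq1$ let $\TT_\ka(\theta)$ be the torus $|x_i|=q^{-\theta\ka_i}$. On it,
\[
|z_i|=q^{(1-\theta)\ka_i},\qquad|\tilde z_i|=q^{\theta\ka_i}.
\]
At $\theta=0$ it is the unit torus. At $\theta=\frac12$ we have $z\in\TT_\ka$ and
$\tilde z=\bar z$.

\begin{prop}\label{pos}
Let $\ka$ be a partition. Then $S^a_\ka$ has no pole on $\TT_\ka(\theta)$ for
$0\leq\theta\leq1$. On $\TT_\ka(\frac12)$ it is positive semidefinite if $a$ is admissible,
and positive definite if $a<t^{n-1}$.
\end{prop}

\pf We use induction on $n+|\ka|$, allowing $n=1$. The case $\ka=0$ is clear, and the
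case $\ka_n=0$ follows from Lemma \ref{spect}.

Let $\ka_n\geq1$. On $\TT_\ka(\theta)$ the left side of (\ref{small}) equals
$q^{\ka_n}<1$, so each $\Sigma_r$ is regular there. The matrix $S^{aq}_{\ka-(1^n)}$ is
homogeneous of degree zero, and $\TT_\ka(\theta)$ is a dilate of
$\TT_{\ka-(1^n)}(\theta)$. So the induction hypothesis applies to this matrix on
$\TT_\ka(\theta)$. Corollary \ref{rec} now gives regularity.

Take $\theta=\frac12$ and $a$ admissible. Then $aq$ is admissible. Since $G^{aq}$ commutes
with $H$, the two positive semidefinite matrices $\rho(Z_a)$ and $S^{aq}_{\ka-(1^n)}$
commute. Their product is therefore positive semidefinite. As $\tilde z=\bar z$,
equation (\ref{Sigma}) reads
\[
\Sigma_r[M]=\sum_{m\geq0}\rho_z(X_r^m)^*M\rho_z(X_r^m).
\]
So $\Sigma_r[M]\geq M$ whenever $M\geq0$. This proves both positivity
statements. \eop

Let $m_\ka$ be the number of distinct rearrangements of $\ka$.

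\begin{thm}\label{int}
Let $a$ be admissible. For all polynomials $f,g$,
\begin{equation}\label{formula}
(G^af,g)=\sum_\ka m_\ka\int_{\TT_\ka}\hat g(z)^*\,S^a_\ka(1/\bar z)\,\hat f(z)\,
|\Delta_+(z)|^2\,dz .
\end{equation}
The sum is over partitions and converges absolutely. In particular
$\langle\cdot,\cdot\rangle_a$ is an inner product, and $(G^af,f)\geq(f,f)$.
\end{thm}

\pf Let $h$ be $g$ with its coefficients conjugated, so that
$\hat g(x)^*=\hat h(1/x)^T$ on $\TT^n$. For $\ka\in\mathbb N^n$ put
\[
I_\ka(x)=\Delta(x)\,\hat h(1/x)^T\,G^a_\ka(x)\,\hat f(q^\ka x).
\]
By (\ref{symb}), the part of $G^a$ of degree $m$ contributes
$\int_{\TT^n}\sum_{|\ka|=m}I_\ka\,dx$ to $(G^af,g)$.

Apply Lemma \ref{ps}(d) to both sides of (\ref{symb}). Uniqueness of the
coefficients gives
\[
G^a_{s_i\ka}(s_ix)\,\hat f(s_i(q^\ka x))=R_i(x_i/x_{i+1})\,G^a_\ka(x)\,\hat f(q^\ka x).
\]
Also $\hat h(1/s_ix)=R_i(x_{i+1}/x_i)\hat h(1/x)$. Hence
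$I_{s_i\ka}(s_ix)=I_\ka(x)$, and it suffices to treat partitions $\ka$.

For a partition,
\[
I_\ka(x)=\Delta_+(z)\,\Delta_+(\tilde z)\;\hat h(\tilde z)^T\,S^a_\ka(x)\,\hat f(z).
\]
On $\TT_\ka(\theta)$ we have $|z_i/z_j|\leq1$ and $|\tilde z_i/\tilde z_j|\leq1$ for $i<j$.
Since $t<1$, neither factor $\Delta_+$ has a pole there. Nor has $S^a_\ka$, by
Proposition \ref{pos}. So $I_\ka$ is holomorphic near each $\TT_\ka(\theta)$. In
particular every $I_\ka$, $\ka\in\mathbb N^n$, is separately integrable on $\TT^n$.

By Cauchy's theorem, the mean of $I_\ka$ over $\TT_\ka(\theta)$ does not depend on
$\theta$. Taking $\theta=\frac12$ gives the term of (\ref{formula}) indexed by $\ka$.

For $f=g$ all terms are non-negative by Proposition \ref{pos}, their sum is finite,
and the term $\ka=0$ is $(f,f)$. Absolute convergence for general $f,g$ follows from
the Cauchy--Schwarz inequality. \eop

\noindent{\it Remarks.}\\
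{\it 1.}\quad Let $e=(t^{-\ell(w)/2})_{w\in S_n}$, so that $\hat f=fe$ for symmetric $f$.
For $n=2$ and $a=0$, expanding $G^0$ to second order gives, on $\TT_{(1,1)}$,
\[
\frac{e^TS^0_{(1,1)}e}{e^Te}=\frac{q^2}{(1-q)^2}
\left(t+\frac{(1-t)(q-t)}{|1-qz_1/z_2|^2}\right).
\]
For $t>q$ the second term is negative. Positivity at $z_1=z_2$ is the inequality
$q+t^2+q^2t>3qt$ between the arithmetic and geometric means.
\smallskip

\noindent{\it 2.}\quad The set ${\cal W}$ cannot be enlarged uniformly in $q$. Suppose
$t^{m+1}<a<t^m$ with $0\leq m\leq n-2$. Then $Z_a$ is negative on the hook whose first
row has length $m+2$. On $\TT_{(1^n)}$ each $\Sigma_r$ tends to the identity as $q\to0$.
So $S^a_{(1^n)}$ has a negative eigenvalue for small $q$. We do not claim that the
admissible range is optimal for a fixed $q$.

\section{Kernels}

\begin{prop}\label{hilb}
Let $a$ be admissible. For $\langle\cdot,\cdot\rangle_a$ the $T_i$ and $Y_i$ are
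self-adjoint, and the $E_\eta$ are orthogonal. The completion ${\cal B}_a$ of the
polynomials is a space of holomorphic functions on $\DD^n$ with bounded point
evaluations.
\end{prop}

\pf The $\si_i$ commute with $G^a$, so they are self-adjoint. By (\ref{piG}),
\begin{equation}\label{pipi}
\langle\pi f,\pi g\rangle_a=\Big\langle\frac{1-qY_1}{1-aqY_1}f,\;g\Big\rangle_a .
\end{equation}
The left side is Hermitian by Theorem \ref{int}. Since $a\neq1$, the function of $Y_1$
on the right is real and injective on the spectrum. Hence $Y_1$ is self-adjoint, and
so is each $Y_i$ by (\ref{sxy}). The $E_\eta$ are therefore orthogonal. In particular,
so are homogeneous polynomials of different degrees.

Let $V=\prod_{i<j}(x_i-x_j)$. The ratio $\Delta/|V|^2$ is continuous and positive on
$\TT^n$. So Theorem \ref{int} bounds the norm of $Vf$ in the Hardy space of $\DD^n$ by
a constant times $\|f\|_a$.

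Given $r<1$, choose radii $r<r_1<\dots<r_n<1$. On the torus $|x_i|=r_i$, the function
$|V|$ is bounded below and $|Vf|\leq C\|f\|_a$. The maximum principle gives
$|f(v)|\leq C_r\|f\|_a$ whenever all $|v_i|\leq r$. For $f$ homogeneous of degree $m$ and
$r'<r$, it follows that
\begin{equation}\label{bound}
|f(v)|\leq C_r\,(r'/r)^m\|f\|_a\qquad\text{if all }|v_i|\leq r' .
\end{equation}
An element of ${\cal B}_a$ is a square summable series of homogeneous polynomials. By
(\ref{bound}) it converges locally uniformly on $\DD^n$, and its sum determines
it. \eop

\noindent{\it Proof of Theorem \ref{main}.}\quad Take $a=0$ and
$W_\ka(z)=m_\ka S^0_\ka(1/\bar z)/(G^01,1)$. By Proposition \ref{pos} and Theorem
\ref{int}, these matrices are positive definite and represent
$\langle\cdot,\cdot\rangle_0$. Part (a) is contained in Proposition \ref{hilb}.

(b) We claim that $\pi^*=\pi^{-1}(1-Y_n)$, and test this on $g=E_\eta$. If
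$\eta_n\geq1$, then $g=\pi g_1$ for a polynomial $g_1$. By (\ref{pipi}) and (\ref{piY}),
\[
\langle\pi f,g\rangle=\langle f,(1-qY_1)g_1\rangle=\langle f,\pi^{-1}(1-Y_n)g\rangle .
\]
If $\eta_n=0$, then $Y_ng=g$. Also $\pi f$ is a combination of the $E_\zeta$ with
$\zeta_n\geq1$, so $\langle\pi f,g\rangle=0$. This proves the claim.

By (\ref{D}), $\pi^*=U_{n-1}D_n$ and $D_1=U_{n-1}D_nU'_{n-1}$. Since $x_n=\pi U_{n-1}$,
\[
x_n^*=U'_{n-1}U_{n-1}D_n=U'_{n-1}D_1(U'_{n-1})^{-1}=\si_{w_0}^{-1}D_1\si_{w_0}.
\]
The last step uses $\si_{w_0}=\si_u\si_1\cdots\si_{n-1}$, where $u$ is the longest element
of $\langle s_2,\dots,s_{n-1}\rangle$, so that $\si_u$ commutes with $D_1$. Now $J$ is a
multiple of $\si_{w_0}^{-1}$, and $\si_iJ=J\si_{n-i}$. Descending induction on $i$, using
$x_i=\si_ix_{i+1}\si_i$ and $\si_{n-i}D_{n-i}\si_{n-i}=D_{n+1-i}$, gives (b).

(c) Put $k_{v,m}=JK_m(\,\cdot\,;\bar v_n,\dots,\bar v_1)$. By (b) and (\ref{DK}),
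\[
\langle x_if,k_{v,m}\rangle=v_i\langle f,k_{v,m-1}\rangle .
\]
Since $J1=1$ and $\langle1,1\rangle=1$, induction gives $\langle f,k_{v,m}\rangle=f(v)$ for
every homogeneous $f$ of degree $m$. By (\ref{bound}), $\|k_{v,m}\|$ decays
geometrically in $m$, locally uniformly in $v$. So $\sum_mk_{v,m}$ converges in
${\cal B}_0$ and represents evaluation at $v$. The operator $J^{-1}$ lies in $H$ and is
bounded. Applying it, and using (\ref{bound}) once more, shows that $\sum_mK_m$
converges locally uniformly on $\DD^n\times\DD^n$. \eop

The integral formula has a consequence that an abstract inner product does not.
If $p$ is a symmetric polynomial, then $\widehat{pf}=p\hat f$. So (\ref{formula})
embeds ${\cal B}_a$ in an $L^2$ space on which $p$ acts by scalar multiplication.

\begin{cor}
For admissible $a$, the operators of multiplication by symmetric polynomials on
${\cal B}_a$ have a common normal extension, and
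$\|pf\|_a\leq\sup_{\DD^n}|p|\cdot\|f\|_a$. \hfill$\Box$
\end{cor}

\noindent{\it Proof of Theorem \ref{sym}.}\quad Put $a=cq^{-1}t^{1-n}$, so that
$a\leq t^{n-1}$. On symmetric polynomials, (\ref{formula}) is integration against the
finite positive measure
\[
\sum_\ka m_\ka\,\big(e^TS_\ka^a(1/\bar z)\,e\big)\,|\Delta_+(z)|^2\,dz\big|_{\TT_\ka}.
\]
Symmetrize and normalize it to obtain $\mu_c$.

On symmetric polynomials $(\cdot,\cdot)$ is a multiple of Macdonald's torus inner
product. By \cite[Chapter VI, Sections 6 and 9]{Mac}, the $P_\la$ are orthogonal for
it, and
\[
\frac{(P_\la,P_\la)}{(1,1)}=\frac{d'_\la\,P_\la(1,t,\dots,t^{n-1})}
{t^{b(\la)}\,(qt^{n-1})_\la}.
\]
A symmetric function of the $Y_i$ acts on $P_\la$ by its value at the point
$(q^{\la_i}t^{n-i})_i$. So the eigenvalue of $G^a$ on $P_\la$, divided by its eigenvalue
on $1$, is $(qt^{n-1})_\la/(c)_\la$. Multiplying the two gives $N_\la(c)$.

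The reproducing kernel is the sum over the resulting orthonormal basis, and it
converges by Proposition \ref{hilb}. The products $P_\la\overline{P_{\la'}}$ span a dense
subspace of the continuous symmetric functions on $\overline\DD^n$, by the
Stone--Weierstrass theorem. This gives uniqueness. \eop

The same proof applies whenever $cq^{-1}t^{1-n}$ is admissible. To pass to the Jack
polynomials $P^{(\alpha)}_\la$, put
\[
d_\la^{(\alpha)}=\prod_{(i,j)\in\la}\big(\alpha(\la_i-j+1)+\la'_j-i\big),\qquad
[\nu]_\la=\prod_{(i,j)\in\la}\Big(\nu+j-1-\frac{i-1}\alpha\Big).
\]

\begin{cor}
Let $\alpha>0$ and $\nu\geq1+2(n-1)/\alpha$. There is a unique symmetric probability
measure on $\overline\DD^n$ for which the $P_\la^{(\alpha)}$ are orthogonal, with squared
norms
\[
\frac{d^{(\alpha)}_\la\,P^{(\alpha)}_\la(1^n)}{\alpha^{|\la|}\,[\nu]_\la}.
\]
The associated kernel is ${}_1F_0(\nu;x,\bar y)$.
\end{cor}

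\pf Put $t=q^{1/\alpha}$ and $c=q^\nu$ in Theorem \ref{sym}, and let $q\to1$. Then $P_\la$
tends to $P_\la^{(\alpha)}$ coefficientwise, and $N_\la(c)$ tends to the stated norm. The
polydisc $\overline\DD^n$ is compact, so the $\mu_c$ have a weak limit point, and it has
the required moments. Uniqueness follows as before. \eop

One may also ask whether the weights stay positive when $G^a$ is replaced by a single
Macdonald polynomial $P_\la(Y_1,\dots,Y_n)$. The coefficients of that operator on
symmetric functions interpolate the Macdonald structure constants, whose
positivity in the Jack case is a conjecture of Stanley \cite{St}. Proposition
\ref{stein} uses the product form of $G^a$, and our method settles neither
question.

\end{document}
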